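# A Hardy-inequality proof of the Douglas–Wang decomposition theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Douglas and Wang proved that the Bergman quotient modules of two varieties meeting cleanly on the sphere have a closed sum, and that this sum is $p$-essentially normal for $p>2d$. We give a short proof based on one integration by parts. It assumes only textbook facts, reproves the one-variety theorem along the way, and gives the range $p>d$.

## 1. Introduction

Let $B$ be the unit ball of $\mathbb C^n$, with normalized volume measure $v$. Let $H=L^2_a(B)$ be the Bergman space, with kernel $K_w(z)=(1-\langle z,w\rangle)^{-n-1}$. For an analytic subset $X$ of a neighbourhood of $\overline B$, put
$$P_X=\{f\in H: f|_{X\cap B}=0\},\qquad Q_X=P_X^\perp=\overline{\operatorname{span}}\{K_w:w\in X\cap B\}.$$
A closed subspace and its orthogonal projection are denoted by the same letter. Call $X$ *regular* if it has no singular point on $\partial B$ and meets $\partial B$ transversally.

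Let $M_j$ be multiplication by $z_j$. A quotient module $Q$ is *$p$-essentially normal* if the compressions $S_j=QM_j|_Q$ have all commutators $[S_i^*,S_j]$ in the Schatten class $\mathcal S^p$.

**Theorem.** *Let $X_1,X_2$ be analytic subsets of a neighbourhood of $\overline B$, and let $X_3=X_1\cap X_2$. Assume that $X_1,X_2,X_3$ are regular and that the intersection is clean on the sphere:*
$$T_\zeta X_3=T_\zeta X_1\cap T_\zeta X_2\qquad(\zeta\in X_3\cap\partial B).$$
*Write $Q_i=Q_{X_i}$ and $d=\max_{i=1,2}\dim(X_i\cap B)$. Then:*

*(a) $Q_1+Q_2$ is closed, and $(Q_1\cap Q_2)/Q_3$ is finite dimensional.*

*(b) $Q_1+Q_2$ is $p$-essentially normal for every $p>d$.*

### Previous results

With $p>2d$ in (b), this is the main theorem of Douglas and Y. Wang [DW2]. Theirs is the only proof of (a) that I know. It starts from the extension theorem of [DW1], which places each $Q_i$ in the Toeplitz algebra. It then applies Suárez's essential norm formula [Su] and computes the limit operators over a maximal ideal space. It concludes with an angle estimate for linear varieties and a lemma on hyperbolic distances.

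For one variety, essential normality was proved under additional hypotheses in [EE] and [DTY], and for every regular variety, with $p>2d$, in [DW1]. Wang and Xia [WX] reached $p>d$. Other approaches are given in [W] and [Di].

The homogeneous Arveson–Douglas conjecture was recently proved by Bruce and Dor-On [BD] and by Ding, Fang and Tang [DFT]. Their main theorems concern graded modules and do not assert (a), whereas the varieties here need not be homogeneous or even algebraic. There is also a preprint [Pre] on polynomial submodules, which I have not been able to consult.

### What is new

The contribution is the proof. Both (a) and (b) come from a single a priori estimate, Proposition 4. We use no extension or division theorem with bounds, no $\bar\partial$-estimates, no Toeplitz algebra or limit operators, and no earlier essential normality theorem. The range $p>d$ requires no extra work, and the case $X_1=X_2$ recovers the essential normality theorem of [WX].

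The idea is visible for linear subspaces. There $Q_X$ consists of the functions whose derivatives normal to $X$ are zero. The normals to $X_1$ and $X_2$ span the normals to $X_3$. Hence a function in $Q_1\cap Q_2$ that vanishes on $X_3$ is zero.

For curved $X$ we write down vector fields that annihilate $Q_X$ up to a term of order zero (Lemma 1). A Hardy inequality shows that the same fields control every function vanishing on $X$ (Lemma 3).

Several ingredients are familiar. Lemma 3 adapts the classical divergence proof of Hardy's inequality, and Lemma 2 is the usual Carleson averaging argument. Harmonic analysis on the ball was applied to essential normality in [DKW] and [DW1]. Ideal membership is also played against differential equations for orthogonality in [BD], there by a compactness argument. Our last two steps follow Kennedy and Shalit [KS] and Arveson [A].

## 2. Notation and textbook facts

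Put $\rho=1-|z|^2$, $\partial_j=\partial/\partial z_j$ and $N=\sum z_j\partial_j$. For $u\in L^2(B)$ and $s,b\ge0$, set
$$\|u\|_s^2=\int_B|u|^2\rho^s\,dv,\qquad F_bu(w)=\int_B\frac{|u(z)|\,dv(z)}{|1-\langle w,z\rangle|^{n+1+b}},$$
and write $\|u\|=\|u\|_0$. Constants implied by $\lesssim$ and $\asymp$ may depend on the varieties, their defining functions and the exponents. They do not depend on the variable points or on the functions being estimated.

We have $|f|\le F_0f\lesssim F_{1/2}f$ for $f\in H$, and
$$|z-w|^2\le 2|1-\langle z,w\rangle|\qquad(z,w\in B).\tag{1}$$
For $s>0$, the operator $J_s:H\to L^2(B)$, $J_sf=\rho^{s/2}f$, is compact by Montel's theorem.

Besides elementary Hilbert space theory, we use three facts.

**(F1) Forelli–Rudin estimates** ([R, 1.4.10], [Z, Theorem 2.10]). For $b\ge0$ and $0\le s<1$,
$$\int_B\frac{dv(z)}{|1-\langle z,w\rangle|^{n+2}}\lesssim\frac1{\rho(w)},\qquad \|F_bu\|_{2b+s}\lesssim\|u\|_s .$$

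**(F2) Pseudohyperbolic balls** ([Z, Chapters 1–2]). Let $E(w)$ be the pseudohyperbolic ball of radius $1/2$ about $w$. The relation $z\in E(w)$ is symmetric, and $v(E(w))\asymp\rho(w)^{n+1}$. For $z\in E(w)$ and $x\in B$,
$$\rho(z)\asymp\rho(w),\qquad |1-\langle z,x\rangle|\asymp|1-\langle w,x\rangle|.$$

For the third fact, let $X$ be regular. Let $I_X$ be the set of functions that are holomorphic on some ball $rB$ with $r>1$ and vanish on $X\cap rB$. Say that $\mathcal G\subset I_X$ *defines $X$ along $\partial B$* if:

- for each $\zeta\in\partial B\setminus X$, some $g\in\mathcal G$ has $g(\zeta)\neq0$;
- for each $\zeta\in\partial B\cap X$, the differentials $dg(\zeta)$, $g\in\mathcal G$, have common kernel $T_\zeta X$.

**(F3) Defining functions.** $I_X$ defines $X$ along $\partial B$. This is Cartan's Theorem A for the coherent ideal sheaf of $X$ on a slightly larger ball [GR].

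## 3. The vector fields

For $g$ holomorphic near $\overline B$, define
$$D_g=\sum_j\overline{\partial_jg}\;\partial_j+c_gN,\qquad c_g=\overline{g-Ng}.$$
This field is conjugate-linear in $g$, and $D_{z_j}=\partial_j$. With the convention $\operatorname{div}\sum Y_j\partial_j=\sum\partial_jY_j$, direct computation gives
$$D_g\rho=-\bar g+c_g\rho,\qquad \operatorname{div}D_g=nc_g.\tag{2}$$

**Lemma 1.** *For $f\in H$, the following hold pointwise on $B$.*

*(i) $|D_gf|\lesssim |g|\,F_1f+F_{1/2}f$.*

*(ii) If $f\in Q_X$ and $g\in I_X$, then $|D_gf|\lesssim F_0f$.*

*Proof.* Differentiating the reproducing formula gives
$$\partial_jf(w)=(n+1)\int_B\frac{f(z)\bar z_j\,dv(z)}{(1-\langle w,z\rangle)^{n+2}},\qquad (N+n+1)f(w)=(n+1)\int_B\frac{f(z)\,dv(z)}{(1-\langle w,z\rangle)^{n+2}}.$$
Let $\ell_w(z)=g(w)+\sum_j\partial_jg(w)(z_j-w_j)$ be the first Taylor polynomial of $g$ at $w$. Then
$$D_gf(w)+(n+1)c_g(w)f(w)=(n+1)\int_B\frac{f(z)\,\overline{\ell_w(z)}}{(1-\langle w,z\rangle)^{n+2}}\,dv(z).$$
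By (1), $|\ell_w(z)|\lesssim|g(w)|+|1-\langle w,z\rangle|^{1/2}$. This proves (i).

In case (ii), $f\perp gH$, so we may replace $\ell_w$ by $\ell_w-g$ in the integral. Now use $|\ell_w(z)-g(z)|\lesssim|z-w|^2\le2|1-\langle w,z\rangle|$. ∎

## 4. The main estimate

### Local equations

Let $X$ be regular with $B\not\subset X$, and let $\mathcal G$ define $X$ along $\partial B$. Fix $\zeta\in\partial B$. We choose $g_1,\dots,g_k\in\mathcal G$, and a tuple $h=(h_1,\dots,h_k)$ obtained from them by an invertible constant matrix, as follows.

**Case A: $\zeta\notin X$.** Take $k=1$ and $h_1=g_1$ with $g_1(\zeta)\ne0$.

**Case B: $\zeta\in X$.** Let $k\ge1$ be the codimension of $X$ at $\zeta$. Choose the $g_j$ so that the $dg_j(\zeta)$ form a basis of the annihilator of $T_\zeta X$. Transversality gives $T_\zeta X+\zeta^\perp=\mathbb C^n$, where $\zeta^\perp$ is the complex orthogonal complement. So these differentials remain independent on $\zeta^\perp$. Choose $h$ so that the functionals $dh_j(\zeta)|_{\zeta^\perp}$ are orthonormal. Since $h(\zeta)=0$, this says exactly that
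$$D_{h_j}h_l(\zeta)=\Big(\sum_i\partial_ih_l\,\overline{\partial_ih_j}-Nh_l\,\overline{Nh_j}\Big)(\zeta)=\delta_{jl}.\tag{3}$$

In both cases $X=\{h=0\}$ near $\zeta$. Put
$$\tau=1+\frac{\rho}{|h|^2},\qquad \omega=\frac{\rho}{(\rho+|h|^2)^{1/2}},\qquad |Df|^2=\sum_{j=1}^k|D_{h_j}f|^2 .$$
Note that
$$\omega|h|\le\rho,\qquad\omega\le\rho^{1/2}.\tag{4}$$

In the next two lemmas, $U$ is a sufficiently small Euclidean ball centred at $\zeta$. The first lemma says that the singular weight $\tau^{k-1/2}$ may be inserted in (F1).

**Lemma 2.** *For $b\ge0$, $0\le s<1$ and $u\in L^2(B)$,*
$$\int_{U\cap B}\rho^{2b+s}(F_bu)^2\,\tau^{k-1/2}\,dv\lesssim\|u\|_s^2 .$$

*Proof.* In Case A, $\tau$ is bounded on $U\cap B$ and (F1) applies. In Case B we first show that
$$\int_{E(w)\cap U}\tau^{k-1/2}\,dv\lesssim\rho(w)^{n+1}\qquad(w\in B).\tag{5}$$
Put $r=\rho(w)^{1/2}$. For $z\in E(w)$, (F2) and (1) give
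$$\rho(z)\asymp r^2,\qquad|z-w|\lesssim r,\qquad|\langle z-w,w\rangle|\lesssim r^2.$$

Choose a linear map $L:\mathbb C^n\to\mathbb C^{n-1-k}$ such that $(dh(\zeta),L)$ is invertible on $\zeta^\perp$, and set
$$\Phi_w(z)=(h(z),Lz,\langle z,w\rangle).$$
Since $d\Phi_\zeta(\zeta)$ is invertible, there is a ball $U_0$ about $\zeta$ on which the maps $\Phi_w$, $w\in U_0$, are injective with Jacobians uniformly bounded below. If $U\subset U_0$ is small enough, then $E(w)\cap U\ne\emptyset$ forces $w\in U_0$.

The set $\Phi_w(E(w)\cap U)$ lies in a product of balls in $\mathbb C^k$, $\mathbb C^{n-1-k}$ and $\mathbb C$, of radii $O(r)$, $O(r)$ and $O(r^2)$. On $E(w)$ we have $\tau^{k-1/2}\lesssim1+(r/|h|)^{2k-1}$. The integral of $1+(r/|x|)^{2k-1}$ over any ball of radius $O(r)$ in $\mathbb C^k$ is $O(r^{2k})$. So the left side of (5) is $O(r^{2k}\,r^{2(n-1-k)}\,r^4)=O(r^{2n+2})$, as claimed.

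Let $G=\rho^{2b+s}(F_bu)^2$. By (F2),
$$G(z)\lesssim\int_{E(z)}G(w)\rho(w)^{-n-1}\,dv(w).$$
Fubini's theorem and (5) give $\int_{U\cap B}G\,\tau^{k-1/2}\,dv\lesssim\int_BG\,dv$. Now apply (F1). ∎

**Lemma 3 (Hardy inequality).** *Let $U'$ be the ball concentric with $U$ of half its radius. For all $f\in P_X$,*
$$\int_{U'\cap B}|f|^2\,dv\lesssim\int_{U\cap B}\omega^2\big(|Df|^2+|f|^2\big)\,\tau^{k-1/2}\,dv .$$

*Proof.* Put
$$Z=\sum_jh_jD_{h_j},\qquad a=k+\tfrac12,\qquad \phi=\tau^a-1.$$

*The divergence of $\phi Z$.* By (2), and because $Z\bar h_l=0$, at points where $h\ne0$ we have
$$Z\tau=-1-(\tau-1)\alpha,\qquad\operatorname{div}Z=\beta,$$
where
$$\alpha=\sum_{j,l}\frac{h_j\bar h_l}{|h|^2}D_{h_j}h_l-\sum_jh_jc_{h_j},\qquad\beta=\sum_j\big(D_{h_j}h_j+nh_jc_{h_j}\big).$$
Therefore
$$\tau^{-a}\operatorname{div}(\phi Z)=-\tfrac12-k\tau^{-a}-a(1-\tau^{-1})(\alpha-1)+(1-\tau^{-a})(\beta-k).$$
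The last two terms tend to $0$ as $z\to\zeta$ in $B\setminus X$. In Case A this holds because $\tau\to1$ while $\alpha,\beta$ stay bounded. In Case B it holds because $\tau\ge1$ and, by (3), $\alpha\to1$ and $\beta\to k$. So for small $U$,
$$\operatorname{Re}\operatorname{div}(\phi Z)\le-\tfrac14\tau^a\qquad\text{on }(U\cap B)\setminus X.\tag{6}$$

*Integration by parts.* Let $\chi\in C_c^\infty(U\cap B)$ be real, and put $Y=\chi^2|f|^2\phi Z$. Since $Z\bar f=0$,
$$\operatorname{div}Y=\chi^2|f|^2\operatorname{div}(\phi Z)+\phi\,\chi\bar f\,(\chi Zf+2fZ\chi).$$
Integrate over $\{|h|>\delta\}$, with $f$ and $\chi$ fixed and $\delta$ small. In Case A there is no boundary term. In Case B, $h$ is a submersion on $U$ and $f$ vanishes on $X\cap B$, so $f=O(|h|)$ on $\operatorname{supp}\chi$. Thus $|Y|=O(\delta^{3-2a})$ on $\{|h|=\delta\}\cap\operatorname{supp}\chi$, a set of area $O(\delta^{2k-1})$. The boundary term is therefore $O(\delta)$. By (6),
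$$\frac14\int_{|h|>\delta}\tau^a\chi^2|f|^2\,dv\le\int_{|h|>\delta}\phi\,|\chi f|\,|\chi Zf+2fZ\chi|\,dv+O(\delta).$$

The integrand on the right is at most
$$\tfrac18\tau^a\chi^2|f|^2+2\phi^2\tau^{-a}|\chi Zf+2fZ\chi|^2,$$
and we absorb the first term on the left. For the second, use $|Zf|\le|h||Df|$ and $|Z\chi|\le|h||D\chi|$. The bound $\phi\le a(\tau-1)\tau^{a-1}$ gives
$$\phi^2\tau^{-a}|h|^2\le a^2\omega^2\tau^{k-1/2}.$$
Letting $\delta\to0$ and using $\tau\ge1$ on the left, we obtain
$$\int\chi^2|f|^2\,dv\lesssim\int\omega^2\big(\chi^2|Df|^2+|D\chi|^2|f|^2\big)\tau^{k-1/2}\,dv,\tag{7}$$
with a constant depending only on $k$.

*Removing the cutoff at the sphere.* Fix $\psi\in C_c^\infty(U)$ with $0\le\psi\le1$ and $\psi=1$ on $U'$. Fix a smooth $\theta:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Take $\chi=\psi\,\theta(\rho/\varepsilon)$. By (2), uniformly in $\varepsilon$,
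$$|D\chi|\lesssim1+\frac{|h|}{\rho}\mathbf 1_{\{\rho\le2\varepsilon\}}.$$
By (4), the second term contributes to (7) at most a constant times
$$\int_{U\cap B\cap\{\rho\le2\varepsilon\}}|f|^2\tau^{k-1/2}\,dv.$$
This tends to $0$ with $\varepsilon$, because the integrand is integrable on $U\cap B$ by Lemma 2 with $b=s=0$. Letting $\varepsilon\to0$ in (7) finishes the proof. ∎

**Proposition 4.** *Let $X$ be regular, let $\mathcal G$ define $X$ along $\partial B$, and let $0<s<1$. There is a finite set $\mathcal G_0\subset\mathcal G$ with the following property. If $f\in P_X$ and $u_0,u_1\in L^2(B)$ satisfy*
$$|D_gf|\lesssim|g|\,F_1u_1+F_{1/2}u_1+F_0u_0\qquad\text{on $B$, for all }g\in\mathcal G_0,\tag{8}$$
*then*
$$\|f\|\lesssim\|u_1\|+\|u_0\|_s+\|f\|_s .$$

*Proof.* If $B\subset X$, then $P_X=0$ and there is nothing to prove. Otherwise, cover $\partial B$ by finitely many of the balls $U'$, and let $\mathcal G_0$ consist of the functions $g_j$ chosen for them.

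Fix one of these balls. Its tuples $h$ and $(g_j)$ differ by an invertible constant matrix, so (8) gives
$$|Df|\lesssim|h|F_1u_1+F_{1/2}u_1+F_0u_0.$$
By (4),
$$\omega\big(|Df|+|f|\big)\lesssim\rho\,F_1u_1+\rho^{1/2}F_{1/2}u_1+\rho^{s/2}F_0\big(|u_0|+|f|\big).$$
Insert this in Lemma 3 and apply Lemma 2 to each of the three terms. We get
$$\int_{U'\cap B}|f|^2\,dv\lesssim\|u_1\|^2+\|u_0\|_s^2+\|f\|_s^2.$$
On the part of $B$ not covered by the balls $U'$, the function $\rho$ is bounded below. The integral of $|f|^2$ over that part is therefore $\lesssim\|f\|_s^2$. ∎

## 5. Proof of (a)

Write $P_i=P_{X_i}$. By (F3) and the clean intersection hypothesis, $\mathcal G=I_{X_1}\cup I_{X_2}$ defines $X_3$ along $\partial B$.

Let $f\in P_3$. For $g\in I_{X_i}$, split $f=P_if+Q_if$. Apply Lemma 1(i) to the first summand and Lemma 1(ii) to the second. Since $|Q_if|\le|f|+|P_if|$, this gives (8) with
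$$u_1=|P_1f|+|P_2f|,\qquad u_0=|f|+u_1.$$
Proposition 4, with $s=1/2$, yields
$$\|f\|\lesssim\|P_1f\|+\|P_2f\|+\|J_{1/2}f\|\qquad(f\in P_3).\tag{9}$$

Consider the operator $A:P_3\to P_1\oplus P_2$ given by $Af=(P_1f,P_2f)$. Since $J_{1/2}$ is compact, (9) shows that no orthonormal sequence $(f_m)$ in $P_3$ has $Af_m\to0$. Hence $A$ has finite-dimensional kernel and closed range.

The kernel of $A$ is $P_3\cap Q_1\cap Q_2=(Q_1\cap Q_2)\ominus Q_3$, so $(Q_1\cap Q_2)/Q_3$ is finite dimensional.

Since $P_1,P_2\subset P_3$, the adjoint of $A$ is $(f_1,f_2)\mapsto f_1+f_2$. It also has closed range, so $P_1+P_2$ is closed. Two closed subspaces have a closed sum if and only if their orthogonal complements do [K, Theorem IV.4.8]. Thus $Q_1+Q_2$ is closed. ∎

## 6. Proof of (b)

If a regular $X$ contains $\zeta\in\partial B$, then transversality forces $X$ to enter $B$ near $\zeta$, and
$$1\le\dim_\zeta X\le\dim(X\cap B).\tag{10}$$
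So if $d<1$, both $X_i$ miss the sphere and meet $B$ in finite sets. Then $Q_1+Q_2$ is finite dimensional and (b) is trivial. Assume from now on that $d\ge1$.

**Lemma 5.** *Let $X$ be regular with $\dim(X\cap B)\le d$. If $0<s\le1$ and $p>2d/s$, then $J_sQ_X\in\mathcal S^p$.*

*Proof.* Put $\sigma=sp/2>d$. Let $(e_m)$ be an orthonormal basis of $Q_X$ consisting of eigenvectors of the compact operator $Q_XJ_s^*J_sQ_X$. Since $p\ge2$, Jensen's inequality for the probability measures $|e_m|^2dv$ gives
$$\|J_sQ_X\|_{\mathcal S^p}^p=\sum_m\Big(\int_B\rho^s|e_m|^2\,dv\Big)^{p/2}\le\sum_m\int_B\rho^\sigma|e_m|^2\,dv=\int_B\rho(w)^\sigma\|Q_XK_w\|^2\,dv(w).$$
We always have $\|Q_XK_w\|^2\le\rho(w)^{-n-1}$. This settles the case $B\subset X$, where $\sigma>n$. Otherwise it remains to check integrability near each $\zeta\in\partial B$.

Take $h$ as in Section 4. Since $Q_X$ annihilates $h_jH$,
$$h_j(w)^nQ_XK_w=Q_X\big[(h_j(w)-h_j)^nK_w\big].$$
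By (1) and (F1), the squared norm of the right side is
$$\lesssim\int_B|1-\langle z,w\rangle|^{-n-2}\,dv(z)\lesssim\rho(w)^{-1}.$$
Combining the two bounds gives
$$\rho(w)^\sigma\|Q_XK_w\|^2\lesssim\rho(w)^{\sigma-1}\big(\rho(w)+|h(w)|^2\big)^{-n}.$$

In Case A this is bounded near $\zeta$. In Case B we have $n-k\le d$ by (10). For $0<\varepsilon<\min(1,\sigma-d)$, the right side is then at most
$$\rho^{\sigma-d-\varepsilon-1}\,|h|^{2\varepsilon-2k}.$$
The functions $\rho,\operatorname{Re}h_j,\operatorname{Im}h_j$ are part of a real coordinate system at $\zeta$, because $d\rho(\zeta)\neq0$ vanishes on $\zeta^\perp$ while $dh(\zeta)$ maps $\zeta^\perp$ onto $\mathbb C^k$. So the last expression is integrable near $\zeta$. ∎

**Step 1: one variety.** Let $X$ be $X_1$ or $X_2$. Given $q\in Q_X$, put
$$q'=Q_XM_jq,\qquad f=P_XM_jq=z_jq-q'.$$
For $g\in I_X$, the product rule and Lemma 1(ii) give
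$$|D_gf|=|z_jD_gq+qD_gz_j-D_gq'|\lesssim F_0\big(|q|+|q'|\big).$$
Apply Proposition 4 with $\mathcal G=I_X$, $u_1=0$ and $u_0=|q|+|q'|$. Since $|f|\le u_0$, we get, for $0<s<1$,
$$\|P_XM_jq\|\lesssim\|J_sQ_Xq\|+\|J_sQ_XM_jq\|\qquad(q\in Q_X).$$
By Lemma 5, $P_XM_jQ_X\in\mathcal S^p$ for $p>2d/s$. Since $s<1$ is arbitrary, this holds for all $p>2d$.

**Step 2: the sum.** Let $Q$ be the projection onto the closed space $Q_1+Q_2$. Then $P=I-Q$ is the projection onto the submodule $P_1\cap P_2$. By the open mapping theorem, there are bounded operators $R_1,R_2$ with $Q=Q_1R_1+Q_2R_2$. Since $P=PP_i$, Step 1 and Lemma 5 give
$$PM_jQ=\sum_{i=1}^2P(P_iM_jQ_i)R_i\in\mathcal S^p,\qquad J_1Q=\sum_{i=1}^2J_1Q_iR_i\in\mathcal S^p\qquad(p>2d).\tag{11}$$

**Step 3: the commutators.** Put $\Lambda=(N+n+1)^{-1/2}$. Integration in polar coordinates gives $\|\Lambda f\|=\|J_1f\|$ for $f\in H$, so $\Lambda Q\in\mathcal S^p$ for $p>2d$.

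The formula $\|z^\gamma\|^2=n!\,\gamma!/(n+|\gamma|)!$ shows that $M_i^*=(m+n)^{-1}\partial_i$ on homogeneous polynomials of degree $m$. It follows that
$$[M_i^*,M_j]=\Lambda\,(\delta_{ij}-M_jM_i^*)\,\Lambda .$$
Since $Q$ is invariant under each $M_i^*$,
$$[S_i^*,S_j]=Q[M_i^*,M_j]Q-QM_i^*PM_jQ=(\Lambda Q)^*(\delta_{ij}-M_jM_i^*)(\Lambda Q)-(PM_iQ)^*(PM_jQ).$$
By (11), each term on the right contains two factors that lie in $\mathcal S^p$ for all $p>2d$. Hölder's inequality for Schatten classes gives $[S_i^*,S_j]\in\mathcal S^p$ for all $p>d$. ∎

**Remark.** The proof of (a) used only that $X_3$ is regular and that $I_{X_1}\cup I_{X_2}$ defines it along $\partial B$. Neither the definition of $I_X$ nor Lemma 1 needs regularity. Under these two conditions, (a) therefore holds even if $X_1$ and $X_2$ are singular on the sphere or tangent to it.

## References

[A] W. Arveson, *Quotients of standard Hilbert modules*, Trans. Amer. Math. Soc. 359 (2007).

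[BD] C. Bruce and A. Dor-On, *A proof of the Arveson–Douglas conjecture*, arXiv:2611.37464.

[Di] L. Ding, *Essential normality of quotient submodules over strongly pseudoconvex finite manifolds*, arXiv:2405.11929.

[DFT] L. Ding, X. Fang and X. Tang, *The homogeneous Arveson–Douglas theorem*, arXiv:2611.41335.

[DKW] R. G. Douglas and K. Wang, *A harmonic analysis approach to essential normality of principal submodules*, J. Funct. Anal. 261 (2011); arXiv:1101.0774.

[DTY] R. G. Douglas, X. Tang and G. Yu, *An analytic Grothendieck Riemann Roch theorem*, Adv. Math. 294 (2016); arXiv:1404.4396.

[DW1] R. G. Douglas and Y. Wang, *Geometric Arveson–Douglas conjecture and holomorphic extension*, Indiana Univ. Math. J. 66 (2017); arXiv:1511.00782.

[DW2] R. G. Douglas and Y. Wang, *Geometric Arveson–Douglas conjecture – decomposition of varieties*, arXiv:1704.03889.

[EE] M. Engliš and J. Eschmeier, *Geometric Arveson–Douglas conjecture*, Adv. Math. 274 (2015); arXiv:1312.6777.

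[GR] R. C. Gunning and H. Rossi, *Analytic Functions of Several Complex Variables*, Prentice-Hall, 1965.

[K] T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed., Springer, 1976.

[KS] M. Kennedy and O. M. Shalit, *Essential normality and the decomposability of algebraic varieties*, New York J. Math. 18 (2012), 877–890.

[Pre] *Essential normality and Schatten estimates for polynomial submodules of the Drury–Arveson shift*, preprint, arXiv:2612.05981.

[R] W. Rudin, *Function Theory in the Unit Ball of $\mathbb C^n$*, Springer, 1980.

[Su] D. Suárez, *The essential norm of operators in the Toeplitz algebra on $A^p(\mathbb B_n)$*, Indiana Univ. Math. J. 56 (2007).

[W] Y. Wang, *Essential normality – a unified approach in terms of local decompositions*, arXiv:1812.03211.

[WX] Y. Wang and J. Xia, *Essential normality for quotient modules and complex dimensions*, J. Funct. Anal. 276 (2019), 1061–1096.

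[Z] K. Zhu, *Spaces of Holomorphic Functions in the Unit Ball*, Springer, 2005.
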